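# Landau-Zener Tunneling and Proton Spin Polarization at Arbitrary Sweep Rate in Fe8 Molecular Nanomagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling of the Fe8 magnetization in a swept field, and the proton polarization it produces, are calculated with all $2^N$ states of $N$ saturated protons retained. In the incoherent regime the populations obey a rate equation, with an error independent of $N$. For any hyperfine fields the reversal probability satisfies $x/(1+x+\kappa x^2)\le P\le x/(1+x)$, where $x$ is the Landau-Zener exponent and $\kappa\le1/3$ is fixed by the nuclear levels. At the zero-field resonance, where the local fields almost reverse, many inequivalent protons give $P/(1-P)=(1-W)x+\tanh Wx$, with $W$ the probability that no proton flips. For $W<1$ a slow sweep therefore drives $P$ to 1, and not to the accepted incoherent value $1/2$. When many protons flip, the spin echo after one passage is proportional to $x^2/(1+x)^2$. After a return sweep it is at most of order $x^3$.

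---

Field sweeps through a level crossing have become the standard way of measuring quantum tunneling in molecular nanomagnets [1,2]. The data are usually analyzed with the Landau-Zener probability
$$P_{\rm LZ}=1-e^{-x},\qquad x=\pi\Delta^2/2v ,\tag{1}$$
where $\Delta$ is the tunneling gap, $v$ is the sweep rate of the energy bias, and $\hbar=1$. Equation (1) describes an isolated spin, whereas the hyperfine energies in these molecules exceed $\Delta$ by several orders of magnitude.

In Fe8 the total spin $S=10$ is surrounded by 120 protons, and its lowest states $m=\pm10$ cross at zero field. Ueda, Maegawa and Kitagawa [3] saturated the protons, swept the field through this crossing and back, and observed a stepwise recovery of the spin echo. They took the first step to be proportional to $1-(1-P_{\rm LZ})^2$, assuming that one tunneling event relaxes the protons of the molecule completely.

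Later theories included the nuclei in the tunneling problem. Sinitsyn and Prokof'ev [4] found that the fast-sweep result $P\simeq x$ is unchanged. For arbitrary $x$, Vijayaraghavan and Garg [5] averaged the rate over the nuclear states and obtained Kayanuma's formula [6],
$$P_{\rm K}=\tfrac12(1-e^{-2x}).\tag{2}$$
They concluded that it holds whenever rate equations apply. The closest work to ours is by Garanin, Neb and Schilling [7], who mapped the problem onto a grid of crossings. They evaluated this grid for one nucleus and for equivalent nuclei, and found a slowly decreasing staying probability. Incoherent motion on such grids has also been studied for Rydberg manifolds [8] and for dynamic nuclear polarization [9].

Here we treat an arbitrary number of inequivalent protons analytically at all $x$, and calculate the echo without assuming any relaxation. We find that Eq. (2) fails at the zero-field resonance, because the protons that flip during tunneling move the molecule to the opposite side of the resonance line.

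We denote the states $m=-10$ and $m=10$ by $|1\rangle$ and $|2\rangle$, and use the spin-bath Hamiltonian [4,7,10]
$$\mathcal H=\frac{vt}{2}\sigma_z+\frac\Delta2\sigma_x+|1\rangle\langle1|\sum_{j=1}^N\mathbf a_j\cdot\boldsymbol\tau_j+|2\rangle\langle2|\sum_{j=1}^N\mathbf b_j\cdot\boldsymbol\tau_j .\tag{3}$$
Here $\sigma_z=|1\rangle\langle1|-|2\rangle\langle2|$, and $\boldsymbol\tau_j$ are the Pauli matrices of the protons. The local fields, in energy units, are $\mathbf a_j=\mathbf h^0_j+\mathbf h_j$ and $\mathbf b_j=\mathbf h^0_j-\mathbf h_j$. The hyperfine part $\mathbf h_j$ reverses with the magnetization. The part $\mathbf h_j^0$, for example a transverse applied field, does not.

Let $\alpha_j=|\mathbf a_j|$ and $\beta_j=|\mathbf b_j|$, let $\theta_j$ be the angle between the two fields, and put $c_j=\cos\theta_j$ and $d=2^N$. The nuclear eigenstates for the two iron states are labeled by $n,k\in\{\pm1\}^N$ and have energies $A_n=\sum_j\alpha_jn_j$ and $B_k=\sum_j\beta_jk_j$. Their overlaps are
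$$w_{nk}=|\langle n|k\rangle|^2=\prod_j\tfrac12(1+c_jn_jk_j),$$
and they sum to one over either index.

The environment is assumed to cause pure dephasing in this basis. Density matrix elements between the two iron states decay at a rate $\Gamma$, and all other off-diagonal elements decay at rates of at least $\gamma$. Initially the molecule is in state 1 and the protons are saturated, so that all $n$ are equally likely. We obtain four results.

(i) Let $f_n/d$ and $g_k/d$ be the populations, starting from $f_n=1$ and $g_k=0$. They are governed by
$$\dot f_n=-\sum_kR_{nk}(f_n-g_k),\qquad \dot g_k=\sum_nR_{nk}(f_n-g_k),\qquad R_{nk}=\frac{\Delta^2}{2}\frac{w_{nk}\Gamma}{\Gamma^2+\omega_{nk}^2},\tag{4}$$
with $\omega_{nk}=vt+A_n-B_k$. More precisely, after one passage or a round trip, Eq. (4) gives the mean of any diagonal observable $O$ to within $\delta\,({\rm Tr}\,O^2/d)^{1/2}$, where
$$\delta=\frac1{\sqrt8}\left(\frac{v+\Delta^2}{\Gamma^2}+\frac{\Delta}{\sqrt{\Gamma\gamma}}\right).\tag{5}$$
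This bound involves neither $N$ nor the level spacing. For $\Delta=10^{-7}$ K, $x\ge1$, and the illustrative rates $\Gamma=3\times10^6$ s$^{-1}$ and $\gamma=3\times10^4$ s$^{-1}$, it gives $\delta<0.02$. Results (ii)–(iv) are statements about Eq. (4), and carry over to the density matrix with this error.

Since $\int R_{nk}\,dt=xw_{nk}$, the weight $R_{nk}(t)\,dt/(xd)$ is a probability distribution on the triples $(n,k,t)$. We write $\langle\cdot\rangle$ for its average and $\|\phi\|=\langle\phi^2\rangle^{1/2}$. We define
$$u=\frac1x\int_{-\infty}^t\sum_{k'}R_{nk'}\,dt',\qquad u'=\frac1x\int_{-\infty}^t\sum_{n'}R_{n'k}\,dt',\qquad \zeta=1-u-u',\qquad\kappa=\langle\zeta^2\rangle .\tag{6}$$
Thus $u$ and $u'$ are the fractions of their resonance lines that the states $n$ and $k$ have passed at time $t$. Because $u$ is the distribution function of $t$ for given $n$, it is uniform on $[0,1]$ and independent of $n$. Likewise $u'$ is uniform and independent of $k$. Hence $\langle\zeta\rangle=0$ and $\langle(u-u')^2\rangle=1/3-\kappa$, so that $0\le\kappa\le1/3$. The value of $\kappa$ does not depend on $v$ or $\Delta$.

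(ii) For every $N$, every set of local fields and every $x$, the reversal probability after one passage satisfies
$$\frac{x}{1+x+\kappa x^2}\le P\le P_0\equiv\frac{x}{1+x}.\tag{7}$$
The lower bound is exact through third order: $P=x-x^2+(1-\kappa)x^3+O(x^4)$.

(iii) For $N\to\infty$ at fixed $x$ there are closed forms in two limits.

The *few-flip limit* describes $|\mathbf h_j^0|\sim N^{-1/2}|\mathbf h_j|$. The local fields then almost reverse, and proton $j$ flips ($k_j=n_j$) with the small probability $q_j=\cos^2(\theta_j/2)$. We take the $\alpha_j$ in a fixed positive interval, and let $\max q_j$, $\max|\alpha_j-\beta_j|$ and $\Gamma$ tend to zero. We assume that the weights $q_j$, placed at the points $\alpha_j$, converge to a finite measure $\nu$ without atoms. Then
$$\frac{P}{1-P}=(1-W)\,x+\tanh Wx,\qquad W=\lim\prod_j(1-q_j).\tag{8}$$
The factor $W$ is the Debye-Waller factor of orthogonality blocking [10]. Equation (8) reduces to Eq. (2) for $W=1$ and to the upper bound $P_0$ for $W\to0$.

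In the *many-flip limit* the widths defined by $s_A^2=\sum_j\alpha_j^2\sin^2\theta_j$ and $s_B^2=\sum_j\beta_j^2\sin^2\theta_j$ become infinitely large compared with $\Gamma$ and with every $\alpha_j$ and $\beta_j$. Then
$$\kappa=\frac16+\frac1\pi\arcsin\frac r2,\qquad r=\lim\frac{1}{s_As_B}\sum_j\alpha_j\beta_jc_j\sin^2\theta_j .\tag{9}$$
If $|\mathbf h_j^0|\le\epsilon|\mathbf h_j|$ for all $j$, with $\epsilon<1$, then $\kappa\le\epsilon^2/2$, and $P\to P_0$ as $\epsilon\to0$. If instead $|\mathbf h_j|\le\epsilon|\mathbf h^0_j|$, then $P\to P_{\rm K}$. If the two parts have equal magnitude, the local fields are orthogonal and
$$P=1-e^{-2x}\,[I_0(2x)+I_1(2x)],\tag{10}$$
where $I_0$ and $I_1$ are modified Bessel functions.

The differences are large. For $\epsilon=0.2$ and $x=5$ in the weak-field case, Eq. (7) gives $0.76<P<0.84$, whereas Eqs. (1) and (2) give 0.99 and 0.50.

(iv) Consider the echo of a group $G$ of $N_G$ protons in the molecules that end in state 1. With $\phi=\sum_{j\in G}n_j$, it is proportional to $Y=-d^{-1}\sum_n\phi f_n$, and positive $Y$ has the sign of the thermal signal. For any local fields,
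$$|Y|\le\sqrt{\kappa N_G}\;xP\quad\text{(one passage)},\qquad |Y|\le32\sqrt{N_G}\;x^3\quad\text{(round trip)}.\tag{11}$$
In the many-flip limit with $|\mathbf h_j^0|\le\epsilon|\mathbf h_j|$, one passage gives
$$Y=\left(\frac{x}{1+x}\right)^2\frac{\sum_{j\in G}\alpha_j\sin^2\theta_j}{2\sqrt\pi\,s_A}\,\bigl[1+O(x\sqrt\epsilon)\bigr].\tag{12}$$
In Eq. (12) the $\alpha_j$ are taken to be comparable, all $\sin\theta_j$ to be of order $\epsilon$, and $N_G$ to be of order $N$.

First we derive the rate equation and its error. We normalize the density matrix by ${\rm Tr}\,\rho=d$. For Hermitian matrices we use the scalar product $(O,O')={\rm Tr}(OO')/d$, with norm $\|\cdot\|_2$. Each such matrix has three orthogonal parts: the diagonal (subscript 0), the elements between the two iron states (1), and the other off-diagonal elements (2).

The equation of motion is $\dot\rho=(M+V)\rho$. The tunneling term $V=-i[\Delta\sigma_x/2,\,\cdot\,]$ is antisymmetric, has norm at most $\Delta$, and exchanges part 1 with parts 0 and 2. The remainder $M$ annihilates part 0, multiplies the element $(1n,2k)$ by $-(\Gamma+i\omega_{nk})$, and damps part 2 at a rate of at least $\gamma$. Therefore
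$$\frac{d}{dt}\|\rho\|_2^2\le-2\Gamma\|\rho_1\|_2^2-2\gamma\|\rho_2\|_2^2 .$$
The quantity $\|\rho\|_2^2$ starts at 1, and conservation of the trace keeps it at least $1/2$. Hence
$$\int\|\rho_1\|_2^2\,dt\le\frac1{4\Gamma},\qquad\int\|\rho_2\|_2^2\,dt\le\frac1{4\gamma}.\tag{13}$$

Now let $y_0(t)$ be the diagonal matrix that equals $O$ at the final time and solves
$$\dot y_0=(Vy_1)_0,\qquad y_1=(M^\dagger)^{-1}Vy_0 ,$$
with the inverse taken on part 1. The $(1n,2k)$ element of $Vy_0$ is $i(\Delta/2)\langle n|k\rangle(y_{0,n}-y_{0,k})$. Inserting it gives $\dot y_0=-Ly_0$, where $L(t)$ is the symmetric rate matrix of Eq. (4). Thus $(y_0,p)$ is constant for the solution $p=(f,g)$ of Eq. (4).

We also have $d\|y_0\|_2^2/dt=-2(M^\dagger y_1,y_1)=2\Gamma\|y_1\|_2^2$. Differentiating the definition of $y_1$, and using $|\dot\omega_{nk}|=v$ and $\|\dot y_0\|_2\le\Delta\|y_1\|_2$, we obtain
$$\int\|y_1\|_2^2\,dt\le\frac{\|O\|_2^2}{2\Gamma},\qquad\|\dot y_1\|_2\le\frac{v+\Delta^2}{\Gamma}\,\|y_1\|_2 .\tag{14}$$
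The choice of $y_0$ and $y_1$ leaves only two terms in the derivative
$$\frac d{dt}(y_0+y_1,\rho)=(\dot y_1,\rho_1)-(Vy_1,\rho_2).$$
We integrate this and apply the Schwarz inequality with Eqs. (13) and (14). The boundary terms containing $y_1$ vanish, since $\rho_1=0$ at the start and $y_1\to0$ far from resonance. This gives Eq. (5).

Next we prove the bounds on $P$. For a function $\psi(n,k,t)$ we define
$$K_1\psi=\frac1x\int_{-\infty}^t\sum_{k'}R_{nk'}(t')\,\psi(n,k',t')\,dt' .$$
We define $K_2$ in the same way with a sum over $n'$ at fixed $k$, and put $K=K_1+K_2$. Both $K_1$ and $K_2$ have norm at most 1 by the Schwarz inequality, and $K1=u+u'$. For any function $\phi$ of $n$ alone, $K_1^\dagger\phi=(1-u)\phi$, and similarly for $K_2$. Moreover
$$\langle\psi K_1\psi\rangle=\frac1{2d}\sum_n\,(K_1\psi)^2\big|_{t=\infty}\ge0 ,$$
because the integrand is a total derivative in $t$. The same holds for $K_2$.

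For the population difference $\psi=f_n-g_k$, Eq. (4) reads $f_n=1-xK_1\psi$ and $g_k=xK_2\psi$. It is therefore equivalent to
$$(1+xK)\psi=1,\qquad P=x\langle\psi\rangle .\tag{15}$$
Multiplying by $\psi$ and averaging shows that $\langle\psi\rangle\ge\|\psi\|^2>0$. We may thus write $\psi=(P/x)(1+J)$ with $\langle J\rangle=0$. Since $K1=1-\zeta$ and $K^\dagger1=1+\zeta$, the average of Eq. (15) and its remainder are
$$\frac1P=\frac1x+1+\langle\zeta J\rangle,\qquad J+xKJ=x\zeta+x\langle\zeta J\rangle .\tag{16}$$
Multiplying the second equation by $J$ and averaging gives $\|J\|^2\le x\langle\zeta J\rangle\le x\sqrt\kappa\,\|J\|$. It follows that
$$\|J\|\le x\sqrt\kappa,\qquad0\le\langle\zeta J\rangle\le\kappa x ,\tag{17}$$
which proves Eq. (7). The third-order term follows from $J=x\zeta+O(x^2)$.

The positivity of $K$ also shows that any trial function $\tilde\psi$ satisfies
$$\|\psi-\tilde\psi\|\le\|(1+xK)\tilde\psi-1\| .\tag{18}$$
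To establish a limiting law, it is therefore enough to find a trial function whose residual tends to zero.

We now turn to the few-flip limit. In the average $\langle\cdot\rangle$ the pairs $(n_j,k_j)$ are independent, and
$$vt=B_k-A_n+\Gamma C,$$
where $C$ is an independent standard Cauchy variable. The set $F$ of flipped protons contains each $j$ with probability $q_j$. It is independent of $n$, and also of $k$. Put $Z=2\sum_{j\in F}\beta_jn_j$ and $Z'=2\sum_{j\in F}\alpha_jk_j$. Then $u$ is the distribution function of $Z+\Gamma C$ for given $n$, evaluated at its actual value. In the same way $u'$ is that of $-Z'+\Gamma C$ for given $k$.

For given $n$ the characteristic function of $Z$ is
$$\prod_j\bigl[1+q_j(e^{2i\beta_jn_j\lambda}-1)\bigr]=\exp\Bigl[\sum_jq_j(\cos2\beta_j\lambda-1)+i\sum_jq_jn_j\sin2\beta_j\lambda+o(1)\Bigr].$$
The imaginary part has variance at most $\sum_jq_j^2\to0$. Hence the conditional law of $Z$ converges in probability to a symmetric compound Poisson law. This law has an atom $W$ at zero, and is otherwise continuous because $\nu$ has no atoms. The conditional law of $Z'$ has the same limit, and $Z-Z'\to0$ since $n_j=k_j$ on $F$.

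Let $\mathcal I=[u_0,1-u_0]$ with $u_0=(1-W)/2$. If $F$ is empty, $u$ and $u'$ both approach $u_0+W(\tfrac12+\pi^{-1}\arctan C)$, which lies in $\mathcal I$. If $F$ is not empty, they approach the values of the limiting distribution function at $Z$ and $-Z$. These lie outside $\mathcal I$ and add up to one. Therefore $u'-u^*\to0$ in probability, where $u^*=u$ inside $\mathcal I$ and $u^*=1-u$ outside.

We take a bounded, piecewise continuous trial function $\Psi(u)$. Exactly, $K_1\Psi(u)=\int_0^u\Psi(y)\,dy$. In the term $K_2\Psi(u)$ we may replace $u$ by $u'^*$, since $K_2$ is bounded. The residual thus tends to zero if
$$\Psi(u)+x\int_0^u\Psi(y)\,dy+x\int_0^{u^*}\Psi(y^*)\,dy=1,\tag{19}$$
and then $P=x\int_0^1\Psi$. For $u$ outside $\mathcal I$ the second integral equals $\int_u^1\Psi$, so that $\Psi=1-P$. For $u$ inside $\mathcal I$ both integrals equal $u_0(1-P)+\int_{u_0}^u\Psi$, so that
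$$\Psi(u)=[1-(1-W)x(1-P)]\,e^{-2x(u-u_0)} .$$
Integration over $u$ gives
$$P=(1-W)x(1-P)+\tfrac12\,[1-(1-W)x(1-P)]\,(1-e^{-2Wx}),$$
which is Eq. (8).

The relation $u'=1-u$ shows the mechanism. A molecule that tunnels early in its resonance line arrives in a state whose line has already been almost passed. It has little chance to tunnel back.

In the many-flip limit we use the variables
$$\eta=\sum_j\beta_j(k_j-c_jn_j),\qquad\xi=\sum_j\alpha_j(n_j-c_jk_j).$$
For given $n$, $vt$ equals $\eta+\Gamma C$ up to a constant. The variable $\eta$ is then a sum of independent centered terms, each bounded by $2\beta_j$, with total variance $s_B^2$. By the Berry-Esseen theorem [11], its distribution function differs from the Gaussian one by at most a constant times $\max\beta_j/s_B$, uniformly in $n$. The same argument applies to $-\xi$ for given $k$. With $\Phi$ the standard normal distribution function, we have in probability
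$$u-\Phi(\eta/s_B)\to0,\qquad u'-\Phi(-\xi/s_A)\to0 .\tag{20}$$

Since $\langle(k_j-c_jn_j)(n_j-c_jk_j)\rangle=-c_j\sin^2\theta_j$, the central limit theorem makes the two arguments jointly normal with correlation $r$. For such variables the covariance of the two values of $\Phi$ is $(2\pi)^{-1}\arcsin(r/2)$, which is Pearson's rank correlation formula. This gives Eq. (9).

If $|\mathbf h_j^0|\le\epsilon|\mathbf h_j|$, then
$$-\alpha_j\beta_jc_j=|\mathbf h_j|^2-|\mathbf h^0_j|^2\ge\frac{1-\epsilon^2}{1+\epsilon^2}\,\frac{\alpha_j^2+\beta_j^2}{2}.$$
Multiplying by $\sin^2\theta_j$ and summing gives $-r\ge(1-\epsilon^2)/(1+\epsilon^2)\ge1-2\epsilon^2$. Hence $\kappa\le2\epsilon^2/(\sqrt3\,\pi)<\epsilon^2/2$. Exchanging $\mathbf h_j$ and $\mathbf h_j^0$ changes the sign of $r$ and gives $\langle(u-u')^2\rangle\le\epsilon^2/2$. As $\epsilon\to0$, Eq. (19) then applies with $u^*=u$, and yields $P_{\rm K}$.

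For orthogonal fields $c_j=0$. By Eq. (20), $u$ becomes a function of $k$ alone and $u'$ a function of $n$ alone, and the two become independent. In the limit, $K_1$ therefore integrates a continuous function $\Psi(u,u')$ over its first argument, and $K_2$ over its second. The residual vanishes if
$$\Psi(u,u')+x\int_0^u\Psi(y,u')\,dy+x\int_0^{u'}\Psi(u,y)\,dy=1 .$$
A double Laplace transform gives $\Psi=e^{-x(u+u')}I_0(2x\sqrt{uu'})$. Let $X$ and $X'$ be independent Poisson variables of mean $x$. Expanding $I_0$ and integrating, we find
$$P=\frac1x\sum_{l\ge0}[\Pr(X>l)]^2=1-\frac{{\rm E}|X-X'|}{2x}=1-\frac{e^{-2x}}{x}\sum_{l\ge1}l\,I_l(2x).$$
The identity $lI_l(2x)=x[I_{l-1}(2x)-I_{l+1}(2x)]$ then gives Eq. (10).

The functions $P_0$, $P_{\rm K}$ and Eq. (10) are known in engineering as the effectiveness of balanced counterflow, parallel-flow and crossflow heat exchangers [12]. The exchanger equations are continuum forms of Eq. (4), and the crossflow solution goes back to Nusselt. What we have shown is that the angles between the local fields select among these laws.

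Next we calculate the echo. Since $\langle\phi\rangle=0$, the relation $f_n=1-xK_1\psi$ gives $Y=P\langle\phi J\rangle$. With Eq. (17) and $\|\phi\|^2=N_G$, this proves the first bound in Eq. (11).

To evaluate $Y$, put $\chi=\sum_{j\in G}c_jk_j$. It depends on $k$ alone and satisfies $\|\phi-\chi\|^2=s_G^2\equiv\sum_{j\in G}\sin^2\theta_j$. The expressions for $K_1^\dagger\phi$ and $K_2^\dagger\chi$ give
$$\langle\phi KJ\rangle=\langle\phi(1+\zeta)J\rangle+\bigl\langle(\phi-\chi)\,[K_2J-(1-u')J]\bigr\rangle .$$
We multiply the second of Eqs. (16) by $\phi$, average, and use Eq. (17). The result, valid for any $N$ and $x$, is
$$\bigl|\,Y-PP_0\langle\phi\zeta\rangle\,\bigr|\le PP_0\,x\sqrt\kappa\,\bigl(\|\phi\zeta\|+2s_G\bigr).\tag{21}$$

Because $u$ is independent of $n$, and $u'$ of $k$, we have $\langle\phi\zeta\rangle=-\langle(\phi-\chi)u'\rangle$. In the many-flip limit $\phi-\chi$ and $\xi$ are jointly normal, with covariance $\sum_{j\in G}\alpha_j\sin^2\theta_j$. Equation (20) and Gaussian integration by parts give
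$$\langle\phi\zeta\rangle=\frac{\sum_{j\in G}\alpha_j\sin^2\theta_j}{2\sqrt\pi\,s_A}+o(s_G).$$
Under the conditions of Eq. (12), this quantity and $s_G$ are both of order $\epsilon\sqrt N$. Since $|\zeta|\le1$ and $\langle\phi^4\rangle\le3N_G^2$, we also have $\|\phi\zeta\|\le(3N_G^2\kappa)^{1/4}$, which is at most of order $\sqrt{\epsilon N}$. Equations (7) and (21) then give Eq. (12).

For a round trip we put the turning point, far from resonance, at $t=0$. Then $L(t)=L(-t)$, and the time-ordered second-order term equals $\Lambda^2/2$, where $\Lambda=\int L\,dt$. Iterating Eq. (4) three times gives
$$p_{\rm final}=\Bigl(1+\Lambda+\tfrac12\Lambda^2\Bigr)p_{\rm initial}+\iiint_{t_3>t_2>t_1}L(t_3)L(t_2)L(t_1)\,p(t_1).$$
The rows and columns of $w$ sum to one. Hence $\Lambda$ maps populations that are uniform within each iron state to populations of the same kind, and the first term carries no nuclear polarization.

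In the last term all components of $p$ lie in $[0,1]$, and every state has the integrated exit rate $2x$. Taking absolute values and dropping the time ordering bounds each component by $2x\cdot4x\cdot4x=32x^3$. This proves the second bound in Eq. (11).

These results clarify the expression used in Ref. [3]. In Eq. (4) the probability of making no transition during a round trip is $e^{-2x}$ for every nuclear state, like the survival probability on the coherent grid [7]. Thus $1-(1-P_{\rm LZ})^2$ is exactly the fraction of molecules that have tunneled at least once. Tunneling alone, however, does not polarize the protons in proportion to this fraction. A step linear in $x$ requires a relaxation process not contained in Eq. (4), and gaps deduced from the echo depend on that process.

The polarization due to tunneling itself should be sought after a single passage. As a rough guide, Eq. (12) with equal $\alpha_j$, $N=120$ and $\sin\theta_j=0.4$ gives a polarization of $10^{-2}P_0^2$ per proton. The thermal value at 29 MHz and 150 mK is $4.6\times10^{-3}$.

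The model omits nuclear spin diffusion and changes of the intermolecular dipolar field during a passage. Both occur in dense crystals [5,13], so the closed forms are best tested on diluted molecules, and we have not fitted the data of Ref. [3]. We have also not treated the crossings with excited states, whose lifetimes are short.

The upper bound in Eq. (7) does survive spin diffusion, represented by any symmetric rates added to Eq. (4) within each iron state. Such rates can only decrease $\|p\|_2^2$, whose final value is at least $(1-P)^2+P^2$. Therefore $2x\langle\psi^2\rangle\le2P(1-P)$. Together with $P=x\langle\psi\rangle$, this gives $P^2\le xP(1-P)$, that is, $P\le P_0$.

In conclusion, incoherent Landau-Zener tunneling in a saturated proton bath is independent of the bath through second order in $x$, but not beyond. The reversal probability obeys the two-sided bound (7) for any number of protons. At the zero-field resonance it follows Eq. (8), which passes from Kayanuma's formula to the largest possible value $x/(1+x)$ as proton flips become frequent. The same flips produce an echo that is quadratic in this probability after one passage, and that cancels to second order when the field is returned.

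---

[1] C. Sangregorio, T. Ohm, C. Paulsen, R. Sessoli, and D. Gatteschi, Phys. Rev. Lett. **78**, 4645 (1997).

[2] W. Wernsdorfer and R. Sessoli, Science **284**, 133 (1999).

[3] M. Ueda, S. Maegawa, and S. Kitagawa, Phys. Rev. B **66**, 073309 (2002); cond-mat/0112111.

[4] N. A. Sinitsyn and N. Prokof'ev, Phys. Rev. B **67**, 134403 (2003).

[5] A. Vijayaraghavan and A. Garg, Phys. Rev. B **79**, 104423 (2009); arXiv:0811.0010.

[6] Y. Kayanuma, J. Phys. Soc. Jpn. **53**, 108 (1984).

[7] D. A. Garanin, R. Neb, and R. Schilling, Phys. Rev. B **78**, 094405 (2008); arXiv:0806.2830.

[8] D. A. Harmin and P. N. Price, Phys. Rev. A **49**, 1933 (1994).

[9] M. Elanchezhian, A. Pillai, T. Virtanen, and A. Ajoy, arXiv:2110.05742.

[10] N. V. Prokof'ev and P. C. E. Stamp, Rep. Prog. Phys. **63**, 669 (2000).

[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Chap. XVI.

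[12] W. M. Kays and A. L. London, *Compact Heat Exchangers*, 3rd ed. (McGraw-Hill, New York, 1984).

[13] A. Morello and L. J. de Jongh, Phys. Rev. B **76**, 184425 (2007); arXiv:0706.2760.
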